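\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\st}{{\mathsf t}}
\newcommand{\ua}{{\underline A}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\Pip}{{P_{\infty_+}}}
\newcommand{\Pim}{{P_{\infty_-}}}
\newcommand{\Pzp}{{P_{0,+}}}
\newcommand{\Pzm}{{P_{0,-}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\arsinh}{arsinh}

\allowdisplaybreaks
\numberwithin{equation}{section}
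\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[All Algebro-Geometric Szeg\H{o}--Baxter Solutions]{Theta Function
Representations of All Algebro-Geometric Solutions of the Szeg\H{o}--Baxter
Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all solutions of the stationary Szeg\H{o}--Baxter hierarchy. The
spectral curve may have arbitrary singularities and the coefficients may
vanish. On an irreducible curve the solutions are quotients of an explicit
generalized theta function, and we identify exactly which phases occur. On a
reducible curve they are quotients of Hankel determinants. We deduce a
necessary and sufficient condition for almost periodicity. In the focusing
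case we also find all spectral curves and the maximal amplitude on each.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\alpha=\{\alpha(n)\}_{n\in\bbZ}$ and $\beta=\{\beta(n)\}_{n\in\bbZ}$ be
complex sequences with
\begin{equation}\label{1.1}
\gamma(n)=1-\alpha(n)\beta(n)\neq0,\quad n\in\bbZ,
\end{equation}
and consider the difference system
\begin{equation}\label{1.2}
\Psi=U\Psi^-,\qquad
U(z,n)=\begin{pmatrix}z&\alpha(n)\\ z\beta(n)&1\end{pmatrix},
\end{equation}
where $f^\pm(n)=f(n\pm1)$. For $\beta=\overline\alpha$ and $|\alpha|<1$ this is
Szeg\H{o}'s recursion for orthogonal polynomials on the unit circle $\bbT$ (see
\cite{Si}). The general system is due to Baxter \cite{Ba}, and it also serves
as the spectral problem of the Ablowitz--Ladik (AL) lattice \cite{AL}. The
reductions $\beta=\overline\alpha$ and $\beta=-\overline\alpha$ are called
defocusing and focusing, respectively.

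Generic finite-genus solutions of the AL lattice were constructed by Miller,
Ercolani, Krichever, and Levermore \cite{MEKL}, who also studied both
reductions. Vekslerchik \cite{Ve} obtained such solutions from Fay's identity,
and Geronimo and Johnson \cite{GJ} proved quasi-periodicity of finite-gap
coefficients in Szeg\H{o}'s case. Geronimo, Gesztesy, and Holden \cite{GGH}
introduced the stationary Szeg\H{o}--Baxter (SB) hierarchy, whose solutions are
by definition the algebro-geometric coefficients of \eqref{1.2}. Each solution
comes with a curve
\begin{equation}\label{1.3}
\calK_p\colon y^2=R(z),\qquad \deg R=2p+2.
\end{equation}
Their main result \cite[Theorem 3.9]{GGH} expresses $\alpha,\beta$ through the
Riemann theta function of $\calK_p$ under two restrictions: $R$ has simple
zeros, and $\alpha(n)\beta(n)\ne0$ for all $n$. (Isolated zeros of
$\alpha,\beta$ are discussed in remarks there.) Gesztesy, Holden, Michor, and
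Teschl \cite{GHMT1} extended this to the stationary and time-dependent AL
hierarchy under the same two restrictions. In \cite{GHMT2} they showed that,
on a nonsingular curve, a set of initial divisors of full measure gives rise to
solutions. The first restriction excludes solitons, breathers, and rational
solutions, on the zero background as well as on finite-gap backgrounds.

The principal result of this paper removes both restrictions and supplies the
exact converse. If $R$ is not a square, Theorem \ref{t3.3} shows that the
solutions with minimal curve \eqref{1.3} are precisely
\begin{equation}\label{1.4}
\alpha(n)=A\,c^{n}\frac{\Theta(e+n\Delta+\delta)}{\Theta(e+n\Delta)},\qquad
\beta(n)=\frac{\kappa}{A}\,c^{-n}
\frac{\Theta(e+n\Delta-\delta)}{\Theta(e+n\Delta)}.
\end{equation}
Here $\Theta$ is an explicit entire function on $\bbC^p$, and
$c,\kappa,\Delta,\delta$ are determined by the curve and a choice of
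$R(0)^{1/2}$. The constant $A\neq0$ is arbitrary. The phase $e\in\bbC^p$ is
unique modulo periods, and the only condition on it is that the denominators do
not vanish. Theorem \ref{t3.5} settles the case where $R$ is a square.

We then turn to the behavior of the solutions. Theorem \ref{t4.1} shows that a
solution is almost periodic if and only if it is bounded and an explicit
harmonic function vanishes to a prescribed order at the singular points of
$\calK_p$. Boundedness cannot be omitted in the defocusing case, so that
\cite[Corollary 3.11]{GGH} needs an additional hypothesis (Example
\ref{e4.4}). Theorem \ref{t4.2} lists all focusing curves and proves the bound
\begin{equation}\label{1.5}
|\alpha(n)|\le\sinh\Big(\frac12\sum_{R(E)=0,\ |E|>1}\ln|E|\Big),
\end{equation}
which is attained on every one of them. This is a lattice counterpart of the
results of Bertola and Tovbis \cite{BT} and Wright \cite{Wr1}, \cite{Wr2} for
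the nonlinear Schr\"odinger and modified KdV equations. For solitons on the
zero background with distinct real eigenvalues, \eqref{1.5} was recently proved
by Adriazola and Kevrekidis \cite[Corollary 3.6]{AK}. Throughout, we consider
only the stationary equations.

Several of our tools are adapted from elsewhere. The construction of
Baker--Akhiezer functions from divisors is Krichever's method \cite{Kr}. The
correspondence between matrix polynomials and sheaves on singular spectral
curves goes back to Mumford \cite{Mu} and Beauville \cite{Be}; see \cite{SW},
\cite{IVY}, \cite{Fi} for equations of KdV type. Generalized Jacobians are due
to Rosenlicht \cite{Ro}. Theta functions of nodal curves are classical
\cite{Fa}, \cite{Mu}, and Biswas and Hurtubise \cite{BH} recently gave a
construction for general irreducible curves. We obtain the version we need by
taking residues of Fay's determinantal expression \cite[Ch.\ II]{Fa}, and we
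prove the required properties directly.

Section \ref{s2} attaches a minimal curve to each solution. Section \ref{s3}
contains the classification, and Section \ref{s4} treats almost periodicity and
the focusing case. The function $\Theta$ is constructed in Appendix \ref{A}.

\section{Zero-Curvature Equations and Singular Hyperelliptic Curves}\label{s2}

We assume \eqref{1.1} throughout. A \emph{zero-curvature matrix of order}
$p\ge-1$ for $(\alpha,\beta)$ is a sequence of matrix polynomials in $z$ such
that
\begin{equation}\label{2.1}
MU=UM^-,\qquad
M(z,n)=\begin{pmatrix}G(z,n)&-F(z,n)\\H(z,n)&-G(z,n)\end{pmatrix},
\end{equation}
where $G$ is monic of degree $p+1$, $\deg F\le p$, and $\deg H\le p+1$. In the
notation of \cite{GGH}, $M=V_{p+1}^+$, and by \cite[Sect.\ 2]{GGH} such a
matrix exists exactly when $(\alpha,\beta)$ solves the $p$th stationary SB
system for some choice of summation constants. We then call $(\alpha,\beta)$ a
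\emph{solution}. The stationary AL equations of \cite{GHMT1}, \cite{GHMT2} with
nonzero leading constants are included, as one sees on multiplying their
Laurent polynomial matrix by a monomial.

Written out, \eqref{2.1} reads
\begin{equation}\label{2.2}
\begin{aligned}
F-zF^-&=\alpha(G+G^-),& zH-H^-&=z\beta(G+G^-),\\
G-G^-&=\alpha H+z\beta F^-,& z(G-G^-)&=\alpha H^-+z\beta F.
\end{aligned}
\end{equation}
Let $M_\infty(n)$ be the coefficient of $z^{p+1}$ in $M(z,n)$. Comparing the
extreme powers of $z$ in \eqref{2.2} shows that $g=G(0,n)$ is independent of
$n$ and
\begin{equation}\label{2.3}
M(0,n)=g\begin{pmatrix}1&-2\alpha(n)\\0&-1\end{pmatrix},\qquad
M_\infty(n)=\begin{pmatrix}1&0\\2\beta(n)&-1\end{pmatrix}.
\end{equation}
The monic polynomial $R=G^2-FH=-\det M$ is independent of $n$ by \eqref{2.1},
and $M^2=RI$. The order $p=-1$ occurs only for $\alpha=\beta=0$.

\begin{lemma}\label{l2.1}
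Every solution has exactly one zero-curvature matrix with $M(z,n)\neq0$ for all
$(z,n)\in\bbC\times\bbZ$. Its coefficients are polynomials, with constant
coefficients, in finitely many shifts of $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Take $M$ of minimal order. If $M(z_0,n)=0$ for one $n$, then this holds for all
$n$, by \eqref{2.1} if $z_0\ne0$ and by \eqref{2.3} if $z_0=0$. Then
$M/(z-z_0)$ has smaller order, which is impossible.

Now let $M$ be any zero-curvature matrix and let $R^{1/2}=z^{p+1}+\cdots$ near
infinity. Put $\phi=H/(G+R^{1/2})=O(1)$ and $\chi=F/(G+R^{1/2})=O(1/z)$. Then
$(1,\phi)^\top$ and $(\chi,1)^\top$ are eigenvectors of $R^{-1/2}M$ with
eigenvalues $1$ and $-1$. Since $U$ maps the eigenlines of $M^-$ to those of
$M$,
\begin{equation}\label{2.4}
\phi=\beta+z^{-1}\phi^-(1-\alpha\phi),\qquad
z\chi^-=-\alpha+\chi+z\beta\chi\chi^-.
\end{equation}
These equations determine the expansions of $\phi,\chi$ in $1/z$ recursively,
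with coefficients that are polynomials in shifts of $\alpha,\beta$. The same is
therefore true of $R^{-1/2}M$, which gives the last assertion. It also follows
that two zero-curvature matrices differ by a scalar factor, the quotient of
their $(1,1)$ entries. If neither matrix has zeros, this quotient of monic
polynomials has no zeros or poles in $\bbC$ and hence equals $1$.
\end{proof}

From now on $M$ is the matrix of Lemma \ref{l2.1}, and we call $(R,g)$ the
\emph{spectral data} of the solution. Leaving aside $\alpha=\beta=0$, we have
\begin{equation}\label{2.5}
R\text{ monic of degree }2p+2,\qquad p\ge0,\qquad g^2=R(0)\ne0.
\end{equation}
The scaling $(\alpha,\beta)\mapsto(A\alpha,A^{-1}\beta)$ conjugates $U$ and $M$
by $\diag(A,1)$, so it preserves the spectral data.

Fix any pair $(R,g)$ satisfying \eqref{2.5} and write
\begin{equation}\label{2.6}
R=Q^2\widetilde R,\qquad \deg Q=d,\quad \deg\widetilde R=2q+2,\quad p=q+d,
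\end{equation}
where $Q,\widetilde R$ are monic and $\widetilde R$ has simple zeros. The
normalization of $\calK_p$ is the compact Riemann surface $X$ of
$w^2=\widetilde R(z)$, and $y=Qw$. It has genus $q$ if $q\ge0$. If $q=-1$, that
is, if $R$ is a square, it is a disjoint union of two spheres. We write $P^*$
for the image of $P$ under $w\mapsto-w$, and $f^*(P)=f(P^*)$. The four
\emph{marked points} over $z=\infty$ and $z=0$ are labeled by
\begin{equation}\label{2.7}
(y/z^{p+1})(P_{\infty_\pm})=\mp1,\qquad y(P_{0,\pm})=\pm g.
\end{equation}

Let $S\subset X$ be the set of points over the zeros of $Q$. A function $f$
holomorphic near $S$ can be written uniquely as $f=a(z)+b(z)w$ with $a,b$
holomorphic near these zeros. Put
\begin{equation}\label{2.8}
[f]=b\bmod Q\ \in\ \bbC[z]/(Q)\cong\bbC^d.
\end{equation}
We call $f$ \emph{admissible} if $[f]=0$, or equivalently if $(f-f^*)/y$ is
holomorphic near $S$. The admissible functions form a ring. A \emph{unit} is an
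admissible meromorphic function on $X$ without zeros in $S$.

All divisors will be supported in $X\setminus S$. Let $L(\calD)$ be the space
of admissible meromorphic functions $f$ on $X$ with $(f)\ge-\calD$, where $f$
may vanish identically on a component. Admissibility amounts to $d$ linear
conditions, so the Riemann--Roch theorem on $X$ gives, also for $q=-1$,
\begin{equation}\label{2.9}
\dim L(\calD)\ge\deg\calD+1-p,\qquad \dim L(\calD+P)\le\dim L(\calD)+1.
\end{equation}

\section{Theta Function Representations}\label{s3}

We first match solutions with divisors. Let $\calE$ be a divisor of degree
$p+1$, not necessarily effective, which avoids the marked points. Put
\begin{equation}\label{3.1}
\calD_\infty=\Pip+\Pim,\qquad \calD_n=\calE-\calD_\infty+n(\Pip-\Pzm).
\end{equation}
We call $\calE$ \emph{regular} if $L(\calD_n)=\{0\}$ for all $n\in\bbZ$. Since
$(z)=\Pzp+\Pzm-\calD_\infty$, we can define
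\begin{equation}\label{3.2}
\begin{aligned}
L_1(n)&=L(\calD_n+\Pip)=L(\calD_{n+1}+\Pzm),\\
L_2(n)&=zL(\calD_n+\Pzp)=L(\calD_{n+1}+\Pim).
\end{aligned}
\end{equation}

\begin{lemma}\label{l3.1}
Let $\calE$ be regular. There are unique $\psi_j(\dott,n)\in L_j(n)$, $j=1,2$,
with $(z^{-n}\psi_1)(\Pip,n)=1$ and $\psi_2(\Pzp,n)=1$. The sequences
\begin{equation}\label{3.3}
\alpha_\calE(n)=\psi_1(\Pzp,n),\qquad \beta_\calE(n)=(z^{-n}\psi_2)(\Pip,n)
\end{equation}
form a solution with spectral data $(R,g)$. With $\Psi=(\psi_1,\psi_2)^\top$
and $\rho(n)=(z^{-n}\psi_1)(\Pzm,n)$ one has
\begin{equation}\label{3.4}
\Psi=U\Psi^-,\qquad M\Psi=-y\Psi,\qquad \gamma=\rho/\rho^-.
\end{equation}
If two regular divisors $\calE,\calE'$ give the same solution up to scaling,
then $\calE-\calE'$ is the divisor of a unit.
\end{lemma}

\begin{proof}
By \eqref{2.9} and regularity, both spaces in \eqref{3.2} are one-dimensional.
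For the same reason a generator of $L_1(n)$ has order exactly $-n$ at $\Pip$
and exactly $n$ at $\Pzm$, and a generator of $L_2(n)$ is nonzero at $\Pzp$ and
$\Pim$. Thus $\psi_1,\psi_2$ exist, they are unique, and $\rho(n)\ne0$.

The normalizations and the orders at the marked points give
\[
\psi_1-z\psi_1^-\in L_2(n-1),\qquad \psi_2-\psi_2^-\in zL_1(n-1).
\]
Evaluating at $\Pzp$ and $\Pip$, respectively, yields $\Psi=U\Psi^-$ with the
coefficients \eqref{3.3}. Hence $\psi_1-\alpha\psi_2=\gamma z\psi_1^-$. At
$\Pzm$ this gives $\rho=\gamma\rho^-$, and in particular \eqref{1.1}.

Next we show that, for $k\ge0$,
\begin{equation}\label{3.5}
\{z^i\psi_j(\dott,n)\mid 0\le i<k,\ j=1,2\}\ \text{ is a basis of }\
L(\calD_n+k\calD_\infty).
\end{equation}
For $k=0$ this is regularity. For $k\ge1$ the map
\[
f\mapsto\big((z^{1-k-n}f)(\Pip),(z^{1-k}f)(\Pim)\big)
\]
on $L(\calD_n+k\calD_\infty)$ has kernel $L(\calD_n+(k-1)\calD_\infty)$. It
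sends $z^{k-1}\psi_1$ and $z^{k-1}\psi_2$ to the independent vectors $(1,0)$
and $(\beta,\psi_2(\Pim))$. So \eqref{3.5} follows by induction.

By \eqref{3.5} with $k=p+2$, there is a matrix polynomial $M$ of degree at most
$p+1$ with $M\Psi=-y\Psi$. Since $\psi_1,\psi_2$ are independent over
$\bbC[z]$, we get $M^2=RI$ and $MU=UM^-$. At $P_{\infty_\pm}$ we find that
$M_\infty$ has the eigenvectors $(1,\beta)^\top$ and $(0,1)^\top$ with
eigenvalues $1$ and $-1$, so it has the form \eqref{2.3}. Thus $M$ is not
scalar while $M^2$ is, which forces $\operatorname{tr}M=0$. So $M$ is a
zero-curvature matrix, and evaluation at $\Pzm$ gives $G(0,n)=g$.

Suppose $M(z_0,n)=0$. Then $z_0$ is a multiple zero of $R$, so $Q(z_0)=0$.
Moreover, $yf/(z-z_0)$ is admissible for every $f$ in the spaces \eqref{3.5}.
For large $k$ these spaces contain a polynomial in $z$ coprime to $Q$, and for
such an $f$ this is false. Hence $M$ has no zeros and the spectral data are
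$(R,g)$.

Finally, let $\calE'$ give the solution $(A\alpha_\calE,A^{-1}\beta_\calE)$. By
Lemma \ref{l2.1} the two matrices $M$ are conjugate by $\diag(A,1)$. Therefore
$\Psi'(\dott,0)=h\diag(A,1)\Psi(\dott,0)$ with $h$ meromorphic, and \eqref{3.5}
gives
\[
hL(\calD_0+k\calD_\infty)=L(\calD_0'+k\calD_\infty),\qquad k\ge0.
\]
For large $k$ both $L$-spaces contain polynomials coprime to $Q$, so $h$ and
$1/h$ are admissible. By Riemann--Roch on $X$ they also contain multiples of
$Q$ which attain the lowest permitted order at any given point outside $S$.
Hence $(h)=\calE-\calE'$.
\end{proof}

For the converse we do not use the zeros of $F$, as is done in \cite{GGH},
because they can run into $S$ or into the marked points. We normalize the
eigenvector of $M$ against a generic constant vector instead.

\begin{lemma}\label{l3.2}
Every solution with spectral data $(R,g)$ equals
$(A\alpha_\calE,A^{-1}\beta_\calE)$ for some $A\ne0$ and some regular $\calE$,
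which may be chosen to avoid any given finite set.
\end{lemma}

\begin{proof}
The matrices $M(z,0)$ are nonzero and traceless, so they are never scalar.
Choose $v\in\bbC^2\setminus\{0\}$ which is not an eigenvector of $M_\infty(0)$,
nor of $M(z_0,0)$ when $z_0R(z_0)=0$ or $z_0$ lies under the given finite set.
Then $B(z)=\det(M(z,0)v,v)$ has degree $p+1$ and is coprime to $zR$. At a zero
$\mu$ of $B$ we have $M(\mu,0)v=-y_\mu v$ with $y_\mu^2=R(\mu)\neq0$. Let
$\calE$ be the sum of the points $(\mu,y_\mu)$, counted with multiplicity. Then
$\calE+\calE^*$ is the divisor of zeros of $B$ on $X$. Define
\begin{equation}\label{3.6}
\Psi(P,0)=B(z)^{-1}\big(M(z,0)-y\big)v
\end{equation}
and extend $\Psi$ to all $n$ by \eqref{1.2}. Its components are admissible,
$M\Psi=-y\Psi$, and $\det(\Psi(P,0),v)=1$.

Near a point of $\calE^*$ or a marked point, the eigenline of $M(z,0)$ for $-y$
depends holomorphically on $P$ and does not contain $v$. So $\Psi(\dott,0)$ is
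holomorphic there. At a point of $\calE$ the numerator in \eqref{3.6} is
$-2y_\mu v\neq0$. Thus the vector $\Psi(\dott,0)$ has no zeros and its pole
divisor is $\calE$. Away from the marked points the same holds for every
$\Psi(\dott,n)$.

Near $\Pip$ and $\Pzm$ we have $\psi_2=\phi\psi_1$ with $\phi=H/(G-y)$. Near
$\Pzp$ and $\Pim$ we have $\psi_1=\chi\psi_2$ with $\chi=F/(G+y)$. By
\eqref{2.3} and \eqref{1.2},
\begin{equation}\label{3.7}
\begin{aligned}
\phi(\Pip)&=\beta,& \psi_1&=(z+\alpha\phi^-)\psi_1^-&&\text{near }\Pip,\\
\phi(\Pzm)&=0,& (1-\alpha\phi)\psi_1&=\gamma z\psi_1^-&&\text{near }\Pzm,\\
\chi(\Pzp)&=\alpha,& \psi_2&=(1+z\beta\chi^-)\psi_2^-&&\text{near }\Pzp,\\
\chi(\Pim)&=0,& (1-\beta\chi)\psi_2&=\gamma\psi_2^-&&\text{near }\Pim.
\end{aligned}
\end{equation}
Hence $z^{-n}\Psi$ is holomorphic and nonzero at $\Pip$ and $\Pzm$, and $\Psi$
is holomorphic and nonzero at $\Pzp$ and $\Pim$. Moreover,
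$\psi_j(\dott,n)\in L_j(n)$, and the numbers $k_1=(z^{-n}\psi_1)(\Pip,n)$ and
$k_2=\psi_2(\Pzp,n)$ are nonzero and independent of $n$.

It remains to prove that $\calE$ is regular, for then Lemma \ref{l3.1} gives
the assertion with $A=k_1/k_2$. From \eqref{3.6} and $\det U=\gamma z$ we get
\begin{equation}\label{3.8}
\psi_1\psi_2^*-\psi_1^*\psi_2=C_nz^ny/B,\qquad C_n\in\bbC\setminus\{0\}.
\end{equation}
Let $f\in L(\calD_n)$ and put $a_j=(f\psi_j^*-f^*\psi_j)B/(z^ny)$. These
functions are invariant under $*$, so they are rational in $z$. They have no
poles at the zeros of $R$, because $f\psi_j^*$ is holomorphic over these zeros
and admissible. They have none at the zeros of $B$, because the poles of
$f\psi_j^*$ there are bounded by $\calE+\calE^*$. Finally,
$f\psi_j^*-f^*\psi_j$ is $O(z^n)$ at $\Pzm$ and $O(z^{n-1})$ at $\Pip$. So
$a_j$ is entire and $O(1/z)$ at infinity, that is, $a_j=0$. By \eqref{3.8},
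$C_nf=a_2\psi_1-a_1\psi_2=0$.
\end{proof}

Now let $q\ge0$. From Appendix \ref{A} we take the prime form $\sE$ of $X$, the
theta function $\Theta$ in \eqref{A.3}, the Abel map $\calA$ in \eqref{A.5},
and the period lattice $\Lambda\subset\bbC^p$ in \eqref{A.6}. Fix lifts of the
marked points and put
\begin{equation}\label{3.9}
\lambda(P)=C\,\frac{\sE(P,\Pzm)}{\sE(P,\Pip)},\quad
\Delta=\calA(\Pip)-\calA(\Pzm),\quad \delta=\calA(\Pip)-\calA(\Pzp),
\end{equation}
where $C$ is chosen so that $(\lambda/z)(\Pip)=1$. We also need the nonzero
constants
\begin{equation}\label{3.10}
\begin{gathered}
\epsilon_\infty=\lim_{P\to\Pip}z\,\sE(P,\Pip),\qquad
\epsilon_0=\lim_{P\to\Pzp}z^{-1}\sE(P,\Pzp),\\
c=\lambda(\Pzp),\qquad \gamma_0=(\lambda/z)(\Pzm),\qquad
\kappa=-\epsilon_0\epsilon_\infty\,\sE(\Pzp,\Pip)^{-2}.
\end{gathered}
\end{equation}

\begin{theorem}\label{t3.3}
Let $(R,g)$ satisfy \eqref{2.5} and suppose that $R$ is not a square. For
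$e\in\bbC^p$ write $e_n=e+n\Delta$. The solutions with spectral data $(R,g)$
are exactly the sequences
\begin{equation}\label{3.11}
\alpha(n)=A\,c^n\,\frac{\Theta(e_n+\delta)}{\Theta(e_n)},\qquad
\beta(n)=\frac\kappa A\,c^{-n}\,\frac{\Theta(e_n-\delta)}{\Theta(e_n)},
\end{equation}
where $A\in\bbC\setminus\{0\}$ and
\begin{equation}\label{3.12}
\Theta(e_n)\neq0\quad\text{for all }n\in\bbZ.
\end{equation}
Two such phases $e,e'$ give the same solution up to scaling if and only if
$e-e'\in\Lambda$. Moreover,
\begin{equation}\label{3.13}
1-\alpha(n)\beta(n)
=\gamma_0\,\frac{\Theta(e_{n+1})\Theta(e_{n-1})}{\Theta(e_n)^2},
\end{equation}
and the vector $\widehat\Psi$ with components
\begin{equation}\label{3.14}
\begin{aligned}
\widehat\psi_1(P,n)&=\lambda(P)^n\,
\frac{\Theta(e_n+\calA(\Pip)-\calA(P))}{\sE(P,\Pip)\,\Theta(e_n)},\\
\widehat\psi_2(P,n)&=\frac{\epsilon_0\,z\,\lambda(P)^n}{A\,c^n\,\sE(\Pzp,\Pip)}\,
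\frac{\Theta(e_n+\calA(\Pzp)-\calA(P))}{\sE(P,\Pzp)\,\Theta(e_n)}
\end{aligned}
\end{equation}
satisfies $\widehat\Psi=U\widehat\Psi^-$ and $M\widehat\Psi=-y\widehat\Psi$.
\end{theorem}

\begin{proof}
To a lifted divisor $\calE$ of degree $p+1$ assign $e=\Xi+\calA(\calD_0)$, with
$\Xi$ as in \eqref{A.5}. Then $e_n=\Xi+\calA(\calD_n)$. By Lemma
\ref{lA.1}\,(i) and (iii), $\calE$ is regular if and only if \eqref{3.12}
holds, and every $e\in\bbC^p$ arises from some $\calE$.

Let $\calE$ be regular and put $h=\nu/\sE(\dott,\calD_0)$, with $\nu$ from
Lemma \ref{lA.1}\,(ii). That lemma, applied to $\calD_n+\Pip$ and
$\calD_n+\Pzp$, shows that $h\widehat\psi_j(\dott,n)\in L_j(n)$. The function
$h$ has a simple zero at $\Pip$ and is finite and nonzero at $\Pzp$. Hence
\begin{align*}
k_1&=(z^{-n}h\widehat\psi_1)(\Pip,n)=(zh)(\Pip)/\epsilon_\infty,\\
k_2&=(h\widehat\psi_2)(\Pzp,n)=h(\Pzp)/\big(A\,\sE(\Pzp,\Pip)\big)
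\end{align*}
are nonzero and independent of $n$, and $h\widehat\psi_j=k_j\psi_j$ with
$\psi_j$ from Lemma \ref{l3.1}. So $\widehat\Psi$ satisfies the first two
equations in \eqref{3.4} for the solution $\alpha=(k_1/k_2)\alpha_\calE$,
$\beta=(k_2/k_1)\beta_\calE$. By \eqref{3.3},
\[
\alpha=(\widehat\psi_1/\widehat\psi_2)(\Pzp),\qquad
\beta=(\widehat\psi_2/\widehat\psi_1)(\Pip),
\]
and inserting \eqref{3.14} gives \eqref{3.11}. As $A$ varies, $k_1/k_2$ takes
every nonzero value. By Lemma \ref{l3.2} we have therefore obtained all
solutions.

By \eqref{3.14}, $\rho(n)$ is a constant multiple of
$\gamma_0^n\Theta(e_{n+1})/\Theta(e_n)$, so \eqref{3.13} follows from
\eqref{3.4}. If $e,e'$ give the same solution up to scaling, then
$e-e'\in\Lambda$ by Lemmas \ref{l3.1} and \ref{lA.1}\,(iv). Conversely, by
Lemma \ref{lA.1}\,(v), translation by an element of $\Lambda$ multiplies
$\Theta$ by the exponential of an affine function. In \eqref{3.11} this only
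changes $A$.
\end{proof}

\begin{remark}\label{r3.4}
(i) If $R$ has simple zeros, then $\Theta$ is Riemann's theta function. The
solutions covered by \cite[Theorem 3.9]{GGH} are those for which, in addition,
the numerators in \eqref{3.11} never vanish.

(ii) Since $\Theta\not\equiv0$, condition \eqref{3.12} removes at most
countably many analytic hypersurfaces from $\bbC^p$. Thus every pair $(R,g)$ in
Theorem \ref{t3.3} occurs. The stationary full measure result of \cite{GHMT2}
is thereby extended to all irreducible curves, with an exact description of the
exceptional set.
\end{remark}

It remains to treat $R=Q^2$, where $d=p+1$. For a polynomial $u$ coprime to
$Q$ and a Laurent polynomial $f$, put
\begin{equation}\label{3.15}
m(f)=\sum_{Q(z_0)=0}\res_{z_0}\frac{fu\,dz}{Q},\qquad
T_k(n)=\det\big(m(z^{n+i+j})\big)_{i,j=0}^{k-1},
\end{equation}
with the sum over distinct zeros, $T_0=1$, and $T_{-1}=0$. Determinant
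quotients of the following kind are classical for \eqref{1.2}, cf.\ \cite{Ba}.
The point of the theorem is that they exhaust the reducible case.

\begin{theorem}\label{t3.5}
Let $R=Q^2$ with $Q(0)\ne0$. There is no solution with spectral data
$(R,-Q(0))$. The solutions with spectral data $(R,Q(0))$ are exactly
\begin{equation}\label{3.16}
\alpha(n)=A\,\frac{T_{k+1}(n-1)}{T_k(n)},\qquad
\beta(n)=-\frac1A\,\frac{T_{k-1}(n+1)}{T_k(n)},
\end{equation}
where $A\ne0$, $0\le k\le d$, $u$ is coprime to $Q$, and $T_k(n)\ne0$ for all
$n$. For these solutions, $\gamma=T_k^+T_k^-/T_k^2$.
\end{theorem}

\begin{proof}
Let $X_\pm$ be the sphere containing $P_{\infty_\pm}$, on which $y=\mp Q$. A
pair $(f_+,f_-)$ of rational functions, holomorphic at the zeros of $Q$, is
admissible if and only if $f_+\equiv f_-\bmod Q$. If $g=-Q(0)$, then
$\Pzm\in X_-$ and the degree of $\calD_n$ on $X_+$ tends to infinity with $n$.
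So $L(\calD_n)$ eventually contains a nonzero pair $(Qf,0)$, and no divisor is
regular.

Let $g=Q(0)$, so that $\Pzm\in X_+$ and $\Pzp\in X_-$. The part of $\calE$ on
$X_\pm$ is the divisor in $\bbC$ of a rational function $b_\pm$, where
$b_+\sim z^k$ and $b_-\sim\text{const}\cdot z^{d-k}$ at infinity. Let
$u\equiv b_-/b_+\bmod Q$. Then $L(\calD_n)$ consists of the pairs
$(z^na/b_+,b/b_-)$ with polynomials $a,b$ such that
\[
\deg a<k,\qquad \deg b<d-k,\qquad b\equiv z^nua\bmod Q.
\]
If $k<0$ or $k>d$, then $(a,b)=(0,Q)$ or $(Q,0)$ qualifies. So regularity
requires $0\le k\le d$. Every pair $(k,u)$ with $0\le k\le d$ and $u$ coprime
to $Q$ occurs. Indeed, take $b_+$ monic of degree $k$ and coprime to $zQ$, and
$b_-=b_0/(1+zQ)$, where $b_0\equiv ub_+$ is a polynomial of degree $2d-k+1$
with $b_0(0)\ne0$.

If $b\equiv z^nua$ and $\deg b<d$, the residue theorem gives
\begin{equation}\label{3.17}
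\frac{b(z)}{Q(z)}=\sum_{i\ge0}m(z^{n+i}a)z^{-i-1}\ \text{ near }\infty,\qquad
\frac{b(0)}{Q(0)}=-m(z^{n-1}a).
\end{equation}
Thus $\deg b<d-k$ means $m(z^{n+i}a)=0$ for $0\le i<k$, and $L(\calD_n)=\{0\}$
if and only if $T_k(n)\ne0$.

The function $\psi_1$ corresponds to the monic $a$ of degree $k$ which
satisfies these $k$ conditions. By Cramer's rule,
$m(z^{n-1}a)=(-1)^kT_{k+1}(n-1)/T_k(n)$. So $\alpha_\calE(n)=b(0)/b_-(0)$ has
the form \eqref{3.16} with $A=(-1)^{k+1}Q(0)/b_-(0)$.

Similarly, $\psi_2=(z^{n+1}a/b_+,b/b_-)$ with $\deg a<k$, $\deg b\le d-k$, and
$b(0)=b_-(0)$, and $\beta_\calE(n)$ is the coefficient of $z^{k-1}$ in $a$. It
vanishes if $k=0$. For $k\ge1$, \eqref{3.17} with $n+1$ in place of $n$ gives
$m(z^na)=-b_-(0)/Q(0)$ and $m(z^{n+i}a)=0$ for $0<i<k$. Cramer's rule yields
the second formula in \eqref{3.16} with the same $A$. Lemmas \ref{l3.1} and
\ref{l3.2} complete the classification. The formula for $\gamma$ is Jacobi's
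determinant identity $T_{k+1}^-T_{k-1}^+=T_k^+T_k^--T_k^2$.
\end{proof}

\section{Almost Periodicity and the Focusing Case}\label{s4}

Almost periodicity is meant in the sense of Bohr. A sequence is
\emph{quasi-periodic} if it equals $\mathsf f(n\omega)$ for a continuous
function $\mathsf f$ on a finite-dimensional torus. By Tietze's theorem it is
enough that $\mathsf f$ be continuous on the closure of $\bbZ\omega$.

For $q\ge0$, let $\calG$ be the real harmonic function on
$X\setminus\{\Pzm,\Pip\}$ such that $\calG-\ln|z|$ is harmonic near both
deleted points and vanishes at $\Pip$. For $q=-1$, let $\calG=\ln|z|$ on $X_+$
and $\calG=0$ on $X_-$. We consider two conditions on the spectral data:
\begin{gather}
\calG(\Pzp)=0,\label{4.1}\\
\calG(P)-\calG(P^*)=O(|y(P)|)\quad\text{near }S.\label{4.2}
\end{gather}
Condition \eqref{4.2} is void if $R$ has simple zeros. If $R=Q^2$, it says that
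the zeros of $Q$ are simple and lie on $\bbT$. It plays the role of the
familiar requirement that a Floquet multiplier be a regular function on the
spectral curve.

\begin{theorem}\label{t4.1}
For a solution $(\alpha,\beta)\ne(0,0)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha$ and $\beta$ are almost periodic.
\item[(ii)] $\alpha$ and $\beta$ are bounded, and \eqref{4.2} holds.
\item[(iii)] The product $\alpha\beta$ is bounded, and \eqref{4.1} and
\eqref{4.2} hold.
\item[(iv)] $\alpha$ and $\beta$ are quasi-periodic.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iv) implies (i). Assume (i). Then $\alpha,\beta$ are bounded, and by
Lemma \ref{l2.1} there are $n_j\to\infty$ with $M(\dott,n_j)\to M(\dott,0)$.
Take $v,\calE,\Psi,k_1,k_2$ from the proof of Lemma \ref{l3.2} and put
$f_j=\det(\Psi(\dott,n_j),v)$. For large $j$ the same $v$ can be used at the
site $n_j$, where it produces divisors $\calE_j\to\calE$. The vector
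$\Psi(\dott,n_j)/f_j$ is the analog of \eqref{3.6} at that site, so it has no
zeros and its pole divisor is $\calE_j$. Hence $f_j$ is a unit and
\[
(f_j)=\calE_j-\calE+n_j(\Pzm-\Pip).
\]
The function $u_j=\ln|f_j|-n_j\calG$ is thus a logarithmic potential of
$\calE_j-\calE$. A Green's function of a compact surface is continuous off the
diagonal. So on each component of $X$, $u_j$ differs from a constant by $o(1)$,
locally uniformly outside $\calE$. These constants are bounded, because
\[
u_j(\Pip)=\ln\big|k_1\det\big((1,\beta(n_j))^\top,v\big)\big|\to0
\]
and, if $q=-1$,
$u_j(\Pzp)=\ln|k_2\det((\alpha(n_j),1)^\top,v)|\to0$. Therefore
\[
\calG-\calG^*=\lim_{j\to\infty}n_j^{-1}\ln|f_j/f_j^*|
\quad\text{uniformly near }S.
\]
Since $f_j/f_j^*=1+O(y)$, the harmonic functions on the right vanish at each
point of $S$ at least to the order of $y$. Their derivatives converge as well,
so the limit has the same property. This proves (ii).

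For the remaining implications assume \eqref{4.2}. We claim that there are a
point $\omega$ of a torus, continuous functions $\mathsf a,\mathsf b$ and
$\st\ge0$ on that torus, and constants $C>0$ and $\tilde c$ with
$\ln|\tilde c|=\calG(\Pzp)$, such that $\st(n\omega)>0$ for all $n$ and
\begin{equation}\label{4.3}
\begin{gathered}
\alpha(n)=\tilde c^{\,n}\frac{\mathsf a(n\omega)}{\st(n\omega)},\qquad
\beta(n)=\tilde c^{\,-n}\frac{\mathsf b(n\omega)}{\st(n\omega)},\\
|\gamma(n)|^2=C\,\frac{\st((n+1)\omega)\,\st((n-1)\omega)}{\st(n\omega)^2}.
\end{gathered}
\end{equation}
If $q=-1$, the determinants in \eqref{3.16} are trigonometric polynomials in
$n$, and we take $\tilde c=1$ and $\st(n\omega)=|T_k(n)|^2$.

Let $q\ge0$. By \eqref{3.9} and \eqref{A.5}, $\Delta=(x+\tau x',[\ln\lambda])$
with $x,x'\in\bbR^q$. By \eqref{A.1}, the function
$\tilde\lambda=\lambda\exp(2\pi i\,x'\cdot(\ua-\ua(\Pip)))$ has the unimodular
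multipliers $\exp(2\pi ix'_j)$ and $\exp(-2\pi ix_j)$ along $a_j$ and $b_j$.
Hence $\calG=\ln|\tilde\lambda|$. By \eqref{4.2}, near each point of $S$ the
holomorphic function $\ln\tilde\lambda-(\ln\tilde\lambda)^*$ is an imaginary
constant plus $O(y)$. At a branch point of $X$ the constant is zero. Thus
$[\ln\tilde\lambda]=2\pi i[\eta]$ with a real $\eta$, which says that
$\Delta=\iota(\omega)$ for $\omega=(x,x',\eta)$, cf.\ \eqref{A.6}. With
$\Theta_\vartheta$ from \eqref{A.7}, put $\tilde c=\tilde\lambda(\Pzp)$ and
\[
\st(\vartheta)=|\Theta_\vartheta(e)|^2,\quad
\mathsf a(\vartheta)=A\,\Theta_\vartheta(e+\delta)\overline{\Theta_\vartheta(e)},
\quad
\mathsf b(\vartheta)=\frac{\kappa}{A}\,\Theta_\vartheta(e-\delta)
\overline{\Theta_\vartheta(e)}.
\]
These functions are periodic by Lemma \ref{lA.1}\,(v), and \eqref{3.11},
\eqref{3.13} turn into \eqref{4.3}.

Next let $\alpha\beta$ be bounded. We show that $\st$ has no zero on the
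closure $\Omega$ of $\bbZ\omega$. Multiplying the last formula in \eqref{4.3}
over consecutive sites and using density, we obtain for all integers $a\le b$
and all $\vartheta\in\Omega$,
\begin{equation}\label{4.4}
\st(\vartheta+(a-1)\omega)\,\st(\vartheta+(b+1)\omega)
\le C_{a,b}\,\st(\vartheta+a\omega)\,\st(\vartheta+b\omega).
\end{equation}
Suppose $\st(\vartheta)=0$. Both half-orbits of $\vartheta$ are dense in
$\Omega$, and $\st(0)>0$. So the maximal interval of integers $j$ containing
$0$ on which $\st(\vartheta+j\omega)=0$ is finite. Its endpoints $a,b$ violate
\eqref{4.4}.

It follows that $\tilde c^{\,-n}\alpha(n)$ and $\tilde c^{\,n}\beta(n)$ are
quasi-periodic, so (iii) implies (iv). Finally, assume (ii). If $q=-1$, then
\eqref{4.1} holds by definition. If $q\ge0$, then $\alpha\not\equiv0$, since
otherwise \eqref{2.4} gives $F=0$ and $R=G^2$. A nonzero quasi-periodic
sequence tends to zero at neither end of $\bbZ$, so boundedness of $\alpha$
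forces $|\tilde c|=1$. This proves (iii).
\end{proof}

In the focusing case boundedness is automatic, and the optimal bound can be
read off from the curve.

\begin{theorem}\label{t4.2}
A pair $(R,g)$ occurs as the spectral data of a nonzero solution with
$\beta=-\overline\alpha$ if and only if
\begin{equation}\label{4.5}
R(z)=\prod_{j=0}^p(z-E_j)\big(z-1/\overline{E_j}\big),\qquad
g=\prod_{j=0}^p\Big(-\frac{E_j}{|E_j|}\Big),
\end{equation}
with $|E_j|>1$, repetitions being allowed. Every such solution satisfies
\begin{equation}\label{4.6}
|\alpha(n)|\le\sinh\Big(\frac12\sum_{j=0}^p\ln|E_j|\Big),\qquad n\in\bbZ.
\end{equation}
For each pair \eqref{4.5} there is such a solution with equality at $n=0$.
\end{theorem}

\begin{proof}
Let $\dagger$ denote the Hermitian adjoint and put
$M^\sharp(z)=\overline g^{\,-1}z^{p+1}M(1/\overline z)^\dagger$. If
$\beta=-\overline\alpha$, then $U(1/\overline z)^\dagger=\gamma U(z)^{-1}$.
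Together with \eqref{2.3} this shows that $M^\sharp$ is a zero-curvature matrix
without zeros. By Lemma \ref{l2.1}, $M^\sharp=M$. In particular $|g|=1$, the
zeros of $R$ are symmetric with respect to $\bbT$, and
\begin{equation}\label{4.7}
M(z,n)^\dagger M(z,n)=g^{-1}z^{-p-1}R(z)\,I,\qquad z\in\bbT.
\end{equation}
Since $M\ne0$, the scalar on the right is positive. This gives \eqref{4.5},
because $(z-E)(z-1/\overline E)=-z|z-E|^2/\overline E$ on $\bbT$.

The function $\ln\|z^{-p-1}M(z,n)\|$, with the operator norm, is subharmonic in
$|z|>1$ including infinity. By \eqref{4.7} it equals $\frac12\ln|R|$ on $\bbT$.
By \eqref{2.3}, $\|M_\infty\|=|\beta|+(1+|\beta|^2)^{1/2}$. Jensen's formula
now gives
\[
\arsinh|\alpha(n)|=\ln\|M_\infty(n)\|
\le\frac1{4\pi}\int_{\bbT}\ln|R(z)|\,|dz|=\frac12\sum_{j=0}^p\ln|E_j|.
\]

Conversely, let $(R,g)$ be as in \eqref{4.5}. Consider the traceless matrix
polynomials $N$ of degree $p+1$, without zeros, such that $N^\sharp=N$ and
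$\det N=-R$. Let $\calM$ and $\calM'$ consist of those whose leading
coefficient $N_\infty$ has, for some $a\in\bbC$, the form
\[
\begin{pmatrix}1&0\\-2\overline a&-1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&2a\\0&-1\end{pmatrix},
\]
respectively. Since $N(0)=gN_\infty^\dagger$, conjugation by $\diag(z,1)$ is a
bijection $\calM\to\calM'$. The matrix
$C_a=\left(\begin{smallmatrix}1&a\\-\overline a&1\end{smallmatrix}\right)$ is a
multiple of a unitary matrix and conjugates the second displayed matrix into
the first. Hence $N\mapsto C_aNC_a^{-1}$, with $a$ read off from $N_\infty$, is
a bijection $\calM'\to\calM$. The composition is a bijection of $\calM$ which
acts by conjugation with $C_a\diag(z,1)$, and this is $U$ with
$(\alpha,\beta)=(a,-\overline a)$. Iterating in both directions, we see that
every element of $\calM$ is $M(\dott,0)$ for a focusing solution with spectral
data $(R,g)$.

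Finally, let $s=\prod_j|E_j|^{1/2}$ and
\[
N(z)=\begin{pmatrix}0&s\prod_j(z-1/\overline{E_j})\\
s^{-1}\prod_j(z-E_j)&0\end{pmatrix}.
\]
Then $N^\sharp=N$, $\det N=-R$, and $N$ has no zeros. Its leading coefficient
has eigenvalues $\pm1$ and norm $s$. By Schur triangularization, a constant
unitary conjugate of $N$ lies in $\calM$. The corresponding solution has
$\arsinh|\alpha(0)|=\ln s$.
\end{proof}

\begin{corollary}\label{c4.3}
A nonzero solution with $\beta=-\overline\alpha$, or with
$\beta=\overline\alpha$ and $|\alpha|<1$, is quasi-periodic if and only if
\eqref{4.2} holds.
\end{corollary}

\begin{proof}
In both cases $\alpha$ and $\beta$ are bounded, so Theorem \ref{t4.1} applies.
\end{proof}

For nonsingular curves this recovers the known quasi-periodicity in these two
cases (cf.\ \cite{MEKL}, \cite{GJ}, \cite{GGH}). In \cite[Corollary 3.11]{GGH}
the defocusing assertion is made without the hypothesis $|\alpha|<1$. However,
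a theta function which has no zero on an orbit may still vanish on its closure,
and the following example shows that this does happen.

\begin{example}\label{e4.4}
Let $\sn,\cn,\dn$ be the Jacobi functions of modulus $k\in(0,1)$, with quarter
periods $K$ and $iK'$. Let $h\in\bbR$ with $h/K$ irrational, and put
\[
\alpha(n)=\beta(n)=\frac{\sn h}{\sn((n+\frac12)h)},\qquad C=2\cn h\,\dn h.
\]
This sequence is real and unbounded, and $\alpha(n)^2\notin\{0,1\}$ for all
$n$. The addition theorem gives $(1-\alpha^2)(\alpha^++\alpha^-)=C\alpha$.
Hence \eqref{2.2} holds with
\[
F=2(\alpha-\alpha^+z),\quad G=z^2-(C+2\alpha\alpha^+)z+1,\quad
H=2z(\alpha z-\alpha^+).
\]
One finds $z^{-2}R=(z+z^{-1}-C)^2-4J$, where
\[
J=\alpha^2+(\alpha^+)^2-(\alpha\alpha^+)^2-C\alpha\alpha^+.
\]
As $J$ is independent of $n$, it is constant as an elliptic function of
$x=(n+\frac12)h$, and $x=iK'$ gives $J=k^2\sn^4h$. The zeros of $R$ thus solve
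\[
z+z^{-1}=2(\cn h\,\dn h\pm k\sn^2h).
\]
The two numbers in parentheses are distinct. They are inner products of the
nonparallel unit vectors $(\cn h,\sn h)$ and $(\dn h,\pm k\sn h)$, so they lie
in $(-1,1)$. Therefore $R$ has four simple zeros on $\bbT$. This defocusing
solution satisfies all hypotheses of \cite[Corollary 3.11]{GGH}, but it is not
almost periodic.
\end{example}

\appendix

\section{Singular Hyperelliptic Curves and Their Theta Functions}\label{A}

We keep the notation of Section \ref{s2} and assume $q\ge0$. The facts about
the smooth surface $X$ recalled next can be found in \cite[Chs.\ I, II]{Fa} and
\cite{Mu}.

Let $q\ge1$. Fix a canonical homology basis $\{a_j,b_j\}$ with period matrix
$\tau$, and let $\ua\colon\widehat X\to\bbC^q$ be the Abel map on the universal
cover. Riemann's theta function $\theta$ is $\bbZ^q$-periodic and
\[
\theta(\xi+\tau m)=\exp(-\pi i\,m\cdot\tau m-2\pi i\,m\cdot\xi)\,\theta(\xi),
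\qquad m\in\bbZ^q.
\]
By Riemann's theorem there is $\Xi_0\in\bbC^q$ such that, for $\deg\calD=q-1$,
one has $\theta(\Xi_0+\ua(\calD))=0$ if and only if $\calD$ is equivalent to an
effective divisor. In a global coordinate on $\widehat X$, the prime form
$\sE(P,P')$ is a holomorphic antisymmetric function. It vanishes, to first
order, exactly when $P,P'$ have the same projection to $X$. For
$\calD=\sum m_kP_k$ put $\sE(P,\calD)=\prod\sE(P,P_k)^{m_k}$. If $\deg\calD=0$,
then
\begin{equation}\label{A.1}
\sE(\dott,\calD)\text{ has multipliers $1$ along $a_j$ and }
\exp(2\pi i\ua(\calD)_j)\text{ along }b_j.
\end{equation}
Fix a nonspecial effective divisor $\calB$ of degree $q$. Then
\[
\sigma(P)=\sE(P,\calB)\big/\theta(\Xi_0+\ua(\calB)-\ua(P))
\]
is holomorphic and without zeros on $\widehat X$.

If $q=0$, put $\theta=\sigma=1$, $\ua=0$, and
$\sE(P,P')=\zeta(P)-\zeta(P')$. Here $\zeta$ is a function of degree one on $X$
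whose pole is neither in $S$ nor marked, and $\widehat X$ is $X$ with this pole
removed. All divisors are then taken to avoid the pole.

Lift a small disc around each point of $S$ to $\widehat X$, once and for all.
For $f=a(z)+b(z)w$ holomorphic near $S$ and $1\le k\le d$, let
\begin{equation}\label{A.2}
\ell_k(f)=\frac12\sum_{P\in S}\res_P\frac{z^{k-1}f\,dz}{y}
=\sum_{Q(z_0)=0}\res_{z_0}\frac{z^{k-1}b\,dz}{Q}.
\end{equation}
These are linear coordinates of $[f]\in\bbC[z]/(Q)$. On functions of
$P_1,\dots,P_d$, let $\ell$ be the functional obtained by applying $\ell_k$ in
the variable $P_k$ for each $k$. Identify $t\in\bbC^d$ with a polynomial of
degree less than $d$, and define for $(\xi,t)\in\bbC^q\times\bbC^d=\bbC^p$,
\begin{equation}\label{A.3}
\begin{aligned}
\Theta(\xi;f)&=\ell\bigg(\theta\Big(\xi-\sum_{j=1}^d\ua(P_j)\Big)
\prod_{j<k}\sE(P_j,P_k)\prod_{j=1}^d\exp f(P_j)\bigg),\\
\Theta(\xi,t)&=\Theta(\xi;t(z)w).
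\end{aligned}
\end{equation}
Thus $\Theta(\xi,t)$ is entire. It is a finite sum of derivatives of translates
of $\theta$, with coefficients that are exponential polynomials in $t$. For
$d=0$ it is $\theta$ itself. For a single node, $S=\{P_1,P_1^*\}$, it is the
classical expression
\[
\big(\exp(w_1t)\,\theta(\xi-\ua(P_1))-\exp(-w_1t)\,\theta(\xi-\ua(P_1^*))\big)
/(2w_1),\qquad w_1=w(P_1).
\]

Write $\langle f\rangle$ for the sum of the values of $a$ at the zeros of $Q$,
counted with multiplicity. Then
\begin{equation}\label{A.4}
\Theta(\xi;f)=\exp\langle f\rangle\;\Theta(\xi,[f]).
\end{equation}
Indeed, each $\ell_k$ annihilates multiples of $Q$, so $b$ may be reduced
modulo $Q$. Furthermore, applying $[\dott]$ in each variable sends an
alternating function of $P_1,\dots,P_d$ into the top exterior power of
$\bbC[z]/(Q)$. There, multiplication by $\exp a(z)$ acts by its determinant,
which is $\exp\langle f\rangle$.

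A \emph{lift} of a point of $X\setminus S$ is a point $P\in\widehat X$ over it,
together with a branch of $\ln\sE(\dott,P)$ near $S$. A lifted divisor is a
formal sum of lifts. We fix a branch of $\ln\sigma$, define
\begin{equation}\label{A.5}
\calA(P)=\big(\ua(P),-[\ln\sE(\dott,P)]\big),\qquad
\Xi=\big(\Xi_0,[\ln\sigma]\big),
\end{equation}
and extend $\calA$ additively to lifted divisors.

Let $r$ be the number of distinct zeros of $Q$ over which $X$ has two points,
and choose one point over each. Identify $\eta\in\bbR^r$ with the function
equal to $\eta_k$ near the $k$th chosen point and to $0$ near the rest of $S$.
For $\vartheta=(x,x',\eta)\in\bbR^{q}\times\bbR^q\times\bbR^r$ and $e=(\xi,t)$
put
\begin{gather}
\iota(\vartheta)=\big(x+\tau x',\,2\pi i[\eta-x'\cdot\ua]\big),\qquad
\Lambda=\iota(\bbZ^{2q+r}),\label{A.6}\\
\Theta_\vartheta(e)=\exp\big(\pi i\,x'\cdot\tau x'+2\pi i\,x'\cdot\xi
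+2\pi i\langle\eta-x'\cdot\ua\rangle\big)\,\Theta(e+\iota(\vartheta)).
\label{A.7}
\end{gather}

\begin{lemma}\label{lA.1}
Let $\calD$ be a lifted divisor.
\begin{enumerate}
\item[(i)] If $\deg\calD=p-1$, then $\Theta(\Xi+\calA(\calD))\ne0$ if and only
if $L(\calD)=\{0\}$. Moreover, $\Theta\not\equiv0$.
\item[(ii)] Let $\nu(P)=\sigma(P)\exp\langle\ln\sE(\dott,P)\rangle$. If
$\deg\calD=p$, then
\[
P\mapsto\nu(P)\,\Theta(\Xi+\calA(\calD)-\calA(P))\big/\sE(P,\calD)
\]
is single-valued and belongs to $L(\calD)$.
\item[(iii)] $\calA$ maps the lifted divisors of a given degree which avoid a
given finite set onto $\bbC^p$.
\item[(iv)] If $\calD$ lifts the divisor of a unit, then
$\calA(\calD)\in\Lambda$.
\item[(v)] Translating $\vartheta$ by an element of $\bbZ^{2q+r}$ multiplies
$\Theta_\vartheta(e)$ by a unimodular factor independent of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde L(\calD)$ be the space of all meromorphic $f$ on $X$ with
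$(f)\ge-\calD$. For $\deg\calD=q-1+N$, $N\ge1$, consider
\[
W(P_1,\dots,P_N)=\theta\Big(\Xi_0+\ua(\calD)-\sum_{j}\ua(P_j)\Big)
\prod_{j<k}\sE(P_j,P_k)\prod_{j}\frac{\sigma(P_j)}{\sE(P_j,\calD)}.
\]
This function is alternating. By \eqref{A.1} and the transformation law of
$\theta$ it is single-valued in each variable, so it belongs to
$\widetilde L(\calD)$ in each variable. We have $\dim\widetilde L(\calD)\ge N$,
and subtracting $N$ generic points lowers this dimension by $N$. Riemann's
theorem therefore shows that $W\equiv0$ if $\dim\widetilde L(\calD)>N$, and
that otherwise $W=\det(f_j(P_k))$ for some basis $f_1,\dots,f_N$ of
$\widetilde L(\calD)$.

(i) For $d=0$ this is Riemann's theorem. Otherwise take $N=d$. By \eqref{A.4},
$\ell(W)$ is a nonzero multiple of $\Theta(\Xi+\calA(\calD))$. If
$\dim\widetilde L(\calD)>d$, then $\ell(W)=0$ and $L(\calD)\ne\{0\}$. If not,
then $\ell(W)=\det(\ell_k(f_j))$, which is nonzero exactly when
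$L(\calD)=\{0\}$. For divisors of large degree, Riemann--Roch shows that the
$\ell_k$ are independent on $\widetilde L$, so the first inequality in
\eqref{2.9} is an equality. Subtracting generic points then produces a divisor
of degree $p-1$ with $L=\{0\}$. Hence $\Theta\not\equiv0$.

(ii) Take $N=d+1$ and apply $\ell$ in the first $d$ variables of
$W(P_1,\dots,P_d,P)$. The result lies in $\widetilde L(\calD)$, and every
$\ell_k$ annihilates it because $W$ is alternating. So it lies in $L(\calD)$.
By \eqref{A.4} it is a nonzero constant multiple of the stated function.

(iii) For $P'=(z',w')$, the differential
$d_P\ln(\sE(P',P)/\sE(P'^*,P))$ has simple poles with residues $1,-1$ at
$P',P'^*$. It therefore differs from $w'dz/((z-z')w)$ by a holomorphic
differential. Divide by $2w'$ and reduce modulo $Q(z')$. Up to sign and
holomorphic differentials, the last $d$ components of $d\calA$ are then the
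coefficients, with respect to $z'$, of
\[
\frac{Q(z)-Q(z')}{z-z'}\,\frac{dz}{2y}.
\]
The first $q$ components span the holomorphic differentials
$z^{j}Q\,dz/y$, $0\le j<q$. So the $p$ components together span the same space
as $z^jdz/y$, $0\le j<p$, and they are linearly independent. Consequently
$(P_1,\dots,P_p)\mapsto\sum\calA(P_j)$ has rank $p$ at a generic point. The
image of the degree zero divisors avoiding the given set is thus a subgroup of
$\bbC^p$ with nonempty interior, so it is all of $\bbC^p$. Other degrees follow
by translation.

(iv) Let $h$ be the unit. By Abel's theorem, $\ua(\calD)=x+\tau x'$ with
$x,x'\in\bbZ^q$. By \eqref{A.1},
$h=\text{const}\cdot\exp(-2\pi i\,x'\cdot\ua)\,\sE(\dott,\calD)$. Since
$h/h^*=1+O(y)$ near $S$, any branch of $\ln h$ satisfies
$[\ln h]=-2\pi i[\eta]$ with $\eta\in\bbZ^r$. Hence
$\calA(\calD)=\iota(x,x',\eta)$.

(v) By \eqref{A.4},
\[
\Theta_\vartheta(e)=\exp(\pi i\,x'\cdot\tau x'+2\pi i\,x'\cdot\xi)\,
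\Theta\big(\xi+x+\tau x';\,tw+2\pi i(\eta-x'\cdot\ua)\big).
\]
Integer translations of $x$ or $\eta$ leave this unchanged. By the
transformation law of $\theta$, the translation $x'\mapsto x'+m$,
$m\in\bbZ^q$, multiplies it by $\exp(-2\pi i\,m\cdot x)$.
\end{proof}

\end{document}
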